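\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{myclaim}[theorem]{Claim}

\newcommand{\dirmc}{\textsc{Directed Multicut}}
\newcommand{\subiso}{\textsc{Partitioned Subgraph Isomorphism}}
\newcommand{\Oh}{\mathcal{O}}

\title{Directed multicut is $W[1]$-hard for four terminal pairs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pilipczuk and Wahlstr\"om [ACM Trans.\ Comput.\ Theory 10(3):13 (2018)] showed that \dirmc{} with four terminal pairs is $W[1]$-hard when parameterized by the size $p$ of the cutset, and that under ETH it cannot be solved in time $f(p)n^{o(p/\log p)}$. We give a short proof of both statements. It dispenses with the grids, the degree-dependent weights and the global charging argument of the original. The analysis comes down to one local count: every edge of a pattern graph costs at least five deletions, and at least six if its constraint is violated.

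The same count raises the factor to which the problem is FPT-inapproximable under Gap-ETH from $59/58$, due to Chitnis and Feldmann [IPEC 2019], to $6/5$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graph separation problems have supplied parameterized complexity with many of its techniques. Important separators, introduced by Marx~\cite{marx-impsep}, gave an FPT algorithm for \textsc{Multiway Cut}, and related ideas settled \textsc{Directed Feedback Vertex Set}~\cite{dfvs}. A central problem of the area is \textsc{Multicut}. Its input is a graph, a list of terminal pairs $(s,t)$, and an integer $p$. It asks for a set of at most $p$ nonterminal vertices that meets every path from $s$ to $t$, for every pair on the list.

In undirected graphs the problem is FPT parameterized by $p$~\cite{bousquet,marx-razgon}. Marx and Razgon~\cite{marx-razgon} proved that \dirmc{} is $W[1]$-hard, and asked what happens when there are few terminal pairs. The answer is now known. The problem is FPT for any fixed number of pairs in acyclic digraphs~\cite{dags}. In general digraphs it is FPT for two pairs, by Chitnis, Hajiaghayi and Marx~\cite{dmwc}, and for three pairs, by a randomized algorithm of Hatzel et al.~\cite{three}. Pilipczuk and Wahlstr\"om~\cite{pw} proved that four pairs are hard.

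Their reduction has been reworked for other purposes. Chitnis and Feldmann~\cite{cf} adapted it to prove inapproximability. Hatzel et al.~\cite[Section~8]{three} simplified it to show hardness for two pairs with polynomially large weights, but their version does not cover the unweighted problem.

\paragraph{Our results.}
We give a simpler proof of the main theorem of~\cite{pw}, including its lower bound under the Exponential Time Hypothesis (ETH)~\cite{eth}.

\begin{theorem}[Pilipczuk and Wahlstr\"om~\cite{pw}]\label{thm:main}
The restriction of \dirmc{} to four terminal pairs is $W[1]$-hard with respect to the parameter $p$. Unless ETH fails, there is no computable function $f$ for which it can be solved in time $f(p)n^{o(p/\log p)}$ on $n$-vertex digraphs.
\end{theorem}

The reduction also produces a gap, with no change to the construction. The next statement was proved in~\cite{cf} with $59/58$ in place of $6/5$.

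\begin{theorem}\label{thm:gap}
Assume Gap-ETH, let $0<\varepsilon<1/5$, and let $f$ be computable. For \dirmc{} with four terminal pairs, no algorithm running in time $f(p)n^{\Oh(1)}$ distinguishes instances with a multicut of size at most $p$ from instances with no multicut of size at most $(6/5-\varepsilon)p$.
\end{theorem}

\paragraph{Discussion.}
The reduction of~\cite{pw} encodes the choice of a vertex as a position at which three kinds of bidirected paths are cut. It checks an adjacency with an $n\times n$ acyclic grid, in which one deleted vertex blocks both a row and a column. A path can enter the grid in one row and leave it in a later one. For this reason two of the terminal pairs bypass the grids, using the third kind of path to keep the cuts aligned. Cutting a path twice may save a deletion in several grids at once, and this is ruled out by degree-dependent weights and a charging argument over the whole solution.

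We encode the choice of an \emph{edge} instead, and the adjacency check becomes a single vertex. Passing through this vertex moves a path by at most one step, so all four terminal pairs can use it. The construction is symmetric, the third kind of path disappears, and all deletable vertices have unit cost. They fall into disjoint groups, one per edge of the pattern graph, and each group is counted separately.

Two ingredients come from earlier work. The first, from~\cite{pw}, is to place shared deletable vertices between two bidirected layers and to align cuts with terminal pairs running in opposite directions. The second is the pair of series-parallel graphs $T_1,T_2$ below, the standard gadget for \emph{paired cut} problems. It goes back to Marx and Razgon~\cite{mr09}; see also~\cite[Section~5.4]{fa3}. We use essentially the two-graph form of Dabrowski et al.~\cite[Section~6.1]{interval}, a gap version of which appears in~\cite[Theorem~44]{rings}. Lemma~\ref{lem:chains} proves the little we need about it. Our contribution is the five-vertex gadget that turns these two graphs into a multicut instance, together with its analysis.

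\paragraph{Organization and notation.}
Section~\ref{sec:hardness} proves Theorem~\ref{thm:main}, and Section~\ref{sec:gap} deduces Theorem~\ref{thm:gap}.

As in~\cite{pw}, the source problem is \subiso{}. An instance consists of undirected graphs $G$ and $H$ and a partition of $V(G)$ into classes $V_i$, $i\in V(H)$. An \emph{assignment} $\phi$ picks a vertex $\phi(i)\in V_i$ for each $i$. It \emph{violates} an edge $ij\in E(H)$ if $\phi(i)\phi(j)\notin E(G)$. The question is whether some assignment is a homomorphism, that is, violates no edge. We write $k=|E(H)|$ and assume $k\ge1$. For $e=ij\in E(H)$, we let $E_e$ be the set of edges of $G$ between $V_i$ and $V_j$. The proof of Theorem~\ref{thm:main} uses only the following external result.

\begin{theorem}[Marx~{\cite[Corollary~6.3]{beat}}]\label{thm:marx}
With parameter $k$, \subiso{} is $W[1]$-hard. Unless ETH fails, there is no computable function $f$ for which it can be solved in time $f(k)|V(G)|^{o(k/\log k)}$.
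\end{theorem}

Three routine steps, none of which changes the answer, let us assume the following. If a class is or becomes empty, we answer no.
\begin{enumerate}
\item \emph{The sets $E_e$ partition $E(G)$, and $H$ has no isolated vertex.} Discard all other edges of $G$, and discard the isolated vertices of $H$ with their classes.
\item \emph{$H$ is bipartite, with sides $I_1$ and $I_2$.} Subdivide every edge of both graphs once. The class of the vertex subdividing $e$ consists of the vertices subdividing $E_e$. This doubles $k$.
\item \emph{For every $e=ij\in E(H)$, each vertex of $V_i\cup V_j$ is incident with an edge of $E_e$.} Repeatedly delete vertices for which this fails.
\end{enumerate}

\section{Hardness for \dirmc}\label{sec:hardness}

Let $(G,H)$ be an instance with these three properties. We first build a digraph in which some vertices, including the terminals, are declared \emph{undeletable} and may not be used in a multicut. This convention is removed at the end of the section.

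\paragraph{Construction.}
We start with two undirected multigraphs $T_1$ and $T_2$, each of which has $E(G)$ as its edge set. Their vertex sets are disjoint, and we call their vertices \emph{nodes}.

For $\sigma\in\{1,2\}$, the graph $T_\sigma$ has two distinguished nodes $a_\sigma$ and $b_\sigma$, joined by one \emph{chain} for every $i\in I_\sigma$. To build the chain of $i$, write $V_i=\{v_1,\dots,v_r\}$ and take nodes $h_0=a_\sigma,h_1,\dots,h_r=b_\sigma$, where the inner ones are new. For every $1\le q\le r$ and every edge $e$ of $H$ at $i$, take the edges of $E_e$ incident with $v_q$; there is at least one. Arrange them, in any order, into a path from $h_{q-1}$ to $h_q$ with new inner nodes. These parallel paths from $h_{q-1}$ to $h_q$ form the \emph{bundle} of $v_q$; see Figure~\ref{fig:main}. Since $H$ is bipartite, every edge of $G$ is used exactly once in $T_\sigma$.

A set $F\subseteq E(G)$ is a \emph{cut} of $T_\sigma$ if $T_\sigma-F$ has no path from $a_\sigma$ to $b_\sigma$. We say that $F$ \emph{selects} a vertex $v\in V_i$ if, for every edge $e$ of $H$ at $i$, some edge of $F\cap E_e$ is incident with $v$ in $G$.

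\begin{lemma}\label{lem:chains}
In $T_\sigma$, each set $E_e$ forms a path from $a_\sigma$ to $b_\sigma$. A set $F$ is a cut of $T_\sigma$ if and only if it selects a vertex of $V_i$ for every $i\in I_\sigma$.
\end{lemma}
\begin{proof}
The set $E_e$ consists of one path from each bundle of one chain, which gives the first statement. Chains meet only in $a_\sigma$ and $b_\sigma$, so $F$ is a cut exactly when it separates the two ends of every chain. It does so for a chain exactly when it does so for one of its bundles. Finally, it separates the ends of the bundle of $v$ exactly when it meets every path of that bundle, that is, when it selects $v$.
\end{proof}

We now define the digraph $D$. For every node $u$ of $T_1$ or $T_2$, it has two undeletable vertices $u^-,u^+$ and the arc $(u^-,u^+)$. For every $g\in E(G)$, it has five deletable vertices
\[
x^1_g,\quad x^2_g,\quad y^1_g,\quad y^2_g,\quad z_g .
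\]
For each $\sigma\in\{1,2\}$, with $u$ and $w$ denoting the ends of $g$ in $T_\sigma$, we add
\begin{itemize}
\item arcs in both directions between $x^\sigma_g$ and each of $u^-,w^-$;
\item arcs in both directions between $y^\sigma_g$ and each of $u^+,w^+$;
\item arcs from $u^-$ and $w^-$ to $z_g$, and from $z_g$ to $u^+$ and $w^+$.
\end{itemize}
Thus $D$ contains two subdivided, bidirected copies of $T_\sigma$: the copy $T_\sigma^-$, subdivided by the vertices $x^\sigma_g$, and the copy $T_\sigma^+$, subdivided by the vertices $y^\sigma_g$. Only the vertices $z_g$ serve both values of $\sigma$. The budget is $p=5k$, and the four terminal pairs are
\[
(a_1^-,b_1^+),\qquad (b_1^-,a_1^+),\qquad (a_2^-,b_2^+),\qquad (b_2^-,a_2^+).
\]

\begin{figure}[tb]
\centering
\begin{tikzpicture}[>=stealth,
  pt/.style={circle,draw,fill=white,inner sep=1.5pt},
  und/.style={circle,draw,inner sep=1pt,minimum size=7mm},
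  del/.style={rectangle,draw,fill=black!15,inner sep=2pt,minimum size=6mm}]
\draw[very thick] (0,0)--(1,0.7)--(2,0)--(2.6,0.7)--(3.4,0.7)--(4,0)--(5,0.7)--(6,0);
\draw (0,0)--(0.6,-0.7)--(1.4,-0.7)--(2,0)--(3,-0.7)--(4,0)--(4.6,-0.7)--(5.4,-0.7)--(6,0);
\foreach \x/\y in {0/0,2/0,4/0,6/0,1/0.7,2.6/0.7,3.4/0.7,5/0.7,0.6/-0.7,1.4/-0.7,3/-0.7,4.6/-0.7,5.4/-0.7}
  {\node[pt] at (\x,\y) {};}
\node at (-0.4,0) {$a_\sigma$};
\node at (6.4,0) {$b_\sigma$};
\node at (1,0) {$v_1$};
\node at (3,0) {$v_2$};
\node at (5,0) {$v_3$};
\node at (3,1.15) {$E_e$};
\node at (3,-1.15) {$E_{e'}$};
\node[und] (um) at (8.6,1.2) {$u^-$};
\node[und] (wm) at (12.2,1.2) {$w^-$};
\node[und] (up) at (8.6,-1.2) {$u^+$};
\node[und] (wp) at (12.2,-1.2) {$w^+$};
\node[del] (xg) at (10.4,1.2) {$x^\sigma_g$};
\node[del] (zg) at (10.4,0) {$z_g$};
\node[del] (yg) at (10.4,-1.2) {$y^\sigma_g$};
\draw[<->] (um)--(xg); \draw[<->] (xg)--(wm);
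\draw[<->] (up)--(yg); \draw[<->] (yg)--(wp);
\draw[->] (um)--(zg); \draw[->] (wm)--(zg);
\draw[->] (zg)--(up); \draw[->] (zg)--(wp);
\draw[->] (um)--(up); \draw[->] (wm)--(wp);
\end{tikzpicture}
\caption{Left: the chain of a vertex $i$ with $V_i=\{v_1,v_2,v_3\}$ and two incident edges $e,e'$ in $H$. Right: the part of $D$ that replaces an edge $g$ with ends $u,w$ in $T_\sigma$. Shaded vertices are deletable.}
\label{fig:main}
\end{figure}

\paragraph{From a homomorphism to a cutset.}
Let $\phi$ be a homomorphism and let $F=\{\phi(i)\phi(j): ij\in E(H)\}$. This set selects every $\phi(i)$, so by Lemma~\ref{lem:chains} it is a cut of both $T_1$ and $T_2$. Let $S$ consist of the five deletable vertices of each $g\in F$. Then $|S|=5k$.

Suppose that $D-S$ has a path joining a terminal pair, from $T_\sigma^-$ to $T_\sigma^+$. On leaving $T_\sigma^-$, the path enters $T_1^+$ or $T_2^+$, either directly or through one vertex $z_g$. No arc leaves these two copies, so it must enter $T_\sigma^+$. Hence every step from one undeletable vertex of the path to the next either stays at the same node of $T_\sigma$, or crosses an edge $g$ of $T_\sigma$ by way of $x^\sigma_g$, $y^\sigma_g$ or $z_g$. In the latter case $g\notin F$. Forgetting the signs, we get a walk between $a_\sigma$ and $b_\sigma$ in $T_\sigma-F$, a contradiction. So $S$ is a multicut.

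\paragraph{From a multicut to a homomorphism.}
The converse is the case $|S|\le 5k$ of the following lemma.

\begin{lemma}\label{lem:sound}
For every multicut $S$ of $D$, some assignment violates at most $|S|-5k$ edges of $H$.
\end{lemma}
\begin{proof}
Put
\[
X_\sigma=\{g: x^\sigma_g\in S\},\qquad Y_\sigma=\{g: y^\sigma_g\in S\},\qquad Z=\{g: z_g\in S\}.
\]
Both $X_\sigma$ and $Y_\sigma$ are cuts of $T_\sigma$. Indeed, a path from $a_\sigma^-$ to $b_\sigma^-$ in $T_\sigma^- -S$ could be followed by the arc $(b_\sigma^-,b_\sigma^+)$, and a path from $a_\sigma^+$ to $b_\sigma^+$ in $T_\sigma^+ -S$ could be preceded by the arc $(a_\sigma^-,a_\sigma^+)$. Either would join a terminal pair. Lemma~\ref{lem:chains} now has two consequences. First, each of $X_1,X_2,Y_1,Y_2$ meets every $E_e$. Second, there is an assignment $\phi$ such that $X_\sigma$ selects $\phi(i)$ whenever $i\in I_\sigma$.

Fix $e=ij\in E(H)$ with $i\in I_1$ and $j\in I_2$.

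\begin{myclaim}\label{cl:z}
If $X_\sigma\cap E_e=\{g\}$ and $|Y_\sigma\cap E_e|=1$, then $g\in Z$.
\end{myclaim}

To see this, remove $g$ from the path that $E_e$ forms in $T_\sigma$. Two subpaths remain, one containing $a_\sigma$ and the other $b_\sigma$. Neither has an edge of $X_\sigma$, and at least one has no edge of $Y_\sigma$. Call that one $Q$ and the other $P$. Follow $P$ in $T_\sigma^-$ towards $g$, pass through $z_g$, and follow $Q$ in $T_\sigma^+$ away from $g$. This path joins one of the pairs $(a_\sigma^-,b_\sigma^+)$ and $(b_\sigma^-,a_\sigma^+)$, and its only vertex that can belong to $S$ is $z_g$. The claim follows.

Now consider the number of deletions spent on $e$,
\[
c_e=|X_1\cap E_e|+|Y_1\cap E_e|+|X_2\cap E_e|+|Y_2\cap E_e|+|Z\cap E_e| .
\]
If $Z$ misses $E_e$, then Claim~\ref{cl:z} gives $|X_\sigma\cap E_e|+|Y_\sigma\cap E_e|\ge3$ for both $\sigma$, so $c_e\ge6$. Otherwise all five terms are positive, so $c_e\ge5$. If $c_e=5$, then all five terms equal $1$, and Claim~\ref{cl:z} yields an edge $g$ with
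\[
X_1\cap E_e=Z\cap E_e=X_2\cap E_e=\{g\}.
\]
Since $X_1$ selects $\phi(i)$ and $X_2$ selects $\phi(j)$, the edge $g$ is incident with both, and $\phi$ does not violate $e$.

Thus $c_e\ge5$ for every $e$, and $c_e\ge 6$ if $\phi$ violates $e$. As $|S|=\sum_e c_e$, the lemma follows.
\end{proof}

It remains to remove the undeletable vertices. Obtain $D'$ from $D$ by replacing every undeletable nonterminal vertex with $6k$ copies, where each arc is replaced by all arcs between the copies of its ends. A path in $D'$ projects to a walk in $D$, so every multicut of $D$ is a multicut of $D'$. Conversely, a multicut of $D'$ with fewer than $6k$ vertices spares a copy of every undeletable vertex, so its intersection with the deletable vertices is a multicut of $D$.

Hence $D'$ has a multicut of size at most $p=5k$ if and only if $(G,H)$ is a yes-instance. The digraph $D'$ has $\Oh(k|E(G)|)$ vertices and is built in polynomial time. Taking the initial subdivision into account, $p$ is ten times the number of edges of the original pattern graph. Both parts of Theorem~\ref{thm:main} therefore follow from Theorem~\ref{thm:marx}.

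\section{Hardness of approximation}\label{sec:gap}

Gap-ETH asserts that, for some $\gamma>0$, no randomized algorithm running in time subexponential in the number of variables distinguishes satisfiable 3-CNF formulas from those in which every truth assignment falsifies at least a $\gamma$-fraction of the clauses. We use the following consequence, which Chitnis and Feldmann derive from a theorem of Dinur and Manurangsi~\cite{dm}.

\begin{theorem}[{\cite[Section~1.2]{cf}}]\label{thm:gapsource}
Assume Gap-ETH, let $0<\delta<1$, and let $f$ be computable. For \subiso{} with $H$ complete bipartite, no algorithm running in time $f(k)|V(G)|^{\Oh(1)}$ distinguishes yes-instances from instances in which every assignment violates more than $(1-\delta)k$ edges.
\end{theorem}

Take such an instance with $\delta=5\varepsilon$. No subdivision is needed, as $H$ is already bipartite. The other two preprocessing steps keep $H$ and all homomorphisms, and they do not change the edges violated by any remaining assignment. Now build $D'$ as above.

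A yes-instance gives a multicut of size $p=5k$. In the other case, every multicut of $D'$ either has at least $6k$ vertices, or contains a multicut of $D$ and so, by Lemma~\ref{lem:sound}, has more than $5k+(1-5\varepsilon)k$ vertices. Either way its size exceeds $(6/5-\varepsilon)p$. This proves Theorem~\ref{thm:gap}.

\section{Conclusions}\label{sec:conc}

We have reproved the $W[1]$- and ETH-hardness of \dirmc{} with four terminal pairs, using one gadget and a count that treats each edge of the pattern graph separately. In view of the algorithm for three pairs~\cite{three}, the number of pairs is best possible under standard assumptions.

The proof leaves two gaps. The first is the factor $\log p$ between Theorem~\ref{thm:main} and exhaustive search. It is inherited from Theorem~\ref{thm:marx}, and since our parameter is linear in $k$, any improvement there carries over. The second concerns approximation: for four pairs there is an FPT $2$-approximation~\cite{cf}, while Theorem~\ref{thm:gap} excludes only ratios below $6/5$. What is the best ratio achievable in FPT time?

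\end{document}
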